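\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Mt}{M_{\mathrm{tr}}}
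\newcommand{\Mr}{M_{\mathrm{rad}}}

\begin{document}

\title[The exact error term along dilates of submanifolds]{The exact error term for ergodic averages\\ along dilates of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A25, 37A17, 37A50, 60F15}

\begin{abstract}
Bandi, Fregoli and Kleinbock showed that, for Cartan actions on $G/\Gamma$, averages along the dilates $tM$ of a $k$-dimensional submanifold converge almost everywhere with error $O(t^{-k/2+\delta})$. We determine the exact almost sure size of this error, including the constant, for every compact $\mathscr C^1$ submanifold and every bounded H\"older function with non-zero asymptotic variance. The error has order $t^{-k/2}\sqrt{\log t}$ for all closed submanifolds, and order $t^{-k/2}\sqrt{\log\log t}$ for pieces of cones. The results hold for all irreducible lattices, and also for measures on compact horospherical orbits. We further show that the error has the same upper functions as a Gaussian process, up to a power saving. For spherical averages this yields an integral test, even though the almost sure invariance principle fails.
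\end{abstract}

\maketitle

\section{Introduction}

\subsection{The error term along dilates of submanifolds}

Let $G$ be a connected semi-simple Lie group of real rank $d$, with finite center and no compact factors. Let $\Gamma<G$ be an irreducible lattice, and let $\mu$ be the invariant probability measure on $X:=G/\Gamma$. The Lie algebra $\fa\cong\R^d$ of a maximal split torus acts on $X$ by $a.x:=\exp(a)x$. Fix a Euclidean norm on $\mathfrak g=\operatorname{Lie}(G)$ and a compact $\mathscr C^1$ submanifold $M\subset\fa$ of dimension $1\le k\le d$, possibly with boundary. Integrals over $k$-dimensional sets are taken with respect to the volume $\vol_k$. We work with a probability measure $\nu$ on $X$ in one of two settings.
\begin{itemize}
\item[(I)] $\nu=\mu$, and $M$ is arbitrary.
\item[(II)] $G=\SL_{m+n}(\R)$ and $\fa$ consists of diagonal matrices. The measure $\nu$ is the invariant measure on a compact orbit of $U_{m,n}=\left\{\left(\begin{smallmatrix}I_m&*\\0&I_n\end{smallmatrix}\right)\right\}$, and $M$ lies in the cone
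$E=\{a\in\fa: a_1,\dots,a_m>0>a_{m+1},\dots,a_{m+n}\}$.
\end{itemize}
Let $\varphi:X\to\R$ be bounded and H\"older, in the sense that for some $\theta\in(0,1]$ one has $|\varphi(\exp(w)x)-\varphi(x)|\ll\|w\|^\theta$ for all $w\in\mathfrak g$ and $x\in X$. Define $S_t(x)$ by
\begin{equation}\label{eq:S}
\frac1{t^k\vol_k(M)}\int_{tM}\varphi(a.x)\dd a-\mu(\varphi)=\frac{S_t(x)}{t^{k/2}\vol_k(M)}.
\end{equation}

Bandi, Fregoli and Kleinbock \cite[Theorems 1.3 and 1.4]{BFK} proved that $S_t(x)=O(t^\delta)$ for every $\delta>0$ and $\nu$-a.e.\ $x$. They assume that $\varphi\in\mathscr C_c^\infty(X)$ and that all simple factors of $G$ have rank at least $2$. (Irreducibility is implicit there, since without it the action need not be mixing.) For $\varphi$ merely bounded and measurable the averages may diverge, as shown by Cheng, Fregoli and Guo \cite{CFG}. Central limit theorems for actions of this kind are due to Bj\"orklund and Gorodnik \cite{BG20}. To our knowledge, no almost sure bound better than $O(t^\delta)$ was known for $k<d$.

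The true size of $S_t$ depends on the position of $M$ relative to the origin, and is described by the following quantities.

\begin{definition}
Put $\varrho(a):=\mu\big((\varphi\circ a)\varphi\big)-\mu(\varphi)^2$, and for a Borel set $N\subset M$ let
\[
\sigma(N):=\Big(\int_N\int_{T_aM}\varrho(b)\dd b\dd a\Big)^{1/2}.
\]
Here $T_aM$ is regarded as a linear subspace of $\fa$. The \textsl{radial} and \textsl{transversal} parts of $M$ are
\[
\Mr:=\{a\in M:a\in T_aM\},\qquad \Mt:=M\setminus\Mr .
\]
Finally, let $(Z_t)_{t\ge1}$ be the continuous centered Gaussian process with $\E Z_sZ_t=\mu(S_sS_t)$, and put
\[
\Lambda(T):=\E\max_{1\le t\le T}Z_t.
\]
\end{definition}

The function $\Lambda$ is determined by $M$ and $\varrho$, and it tends to infinity when $\sigma(M)>0$. Our first result is that it is the exact rate.

\begin{theorem}\label{thm:rate}
In both settings, if $\sigma(M)>0$, then for $\nu$-a.e.\ $x$
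\[
\max_{1\le t\le T}S_t(x)=\Lambda(T)+O\big(\sqrt{\log\Lambda(T)}\big)\quad\text{as }T\to\infty.
\]
In particular, $\limsup_{t\to\infty}\pm S_t(x)/\Lambda(t)=1$.
\end{theorem}

The next theorem makes the rate explicit. It makes no assumption on $\sigma(M)$.

\begin{theorem}\label{thm:explicit}
In both settings the following hold for $\nu$-a.e.\ $x$.
\begin{itemize}
\item[\rm(a)] For every $M$,
\[
\sigma(\Mt)\le\limsup_{t\to\infty}\frac{\pm S_t(x)}{\sqrt{2\log t}}\le\sigma(M).
\]
\item[\rm(b)] If $M$ is of class $\mathscr C^\infty$, or if $\vol_k(\Mr)=0$, then
\[
\limsup_{t\to\infty}\frac{\pm S_t(x)}{\sqrt{2\log t}}=\sigma(\Mt).
\]
\item[\rm(c)] If $\Mr=M$, then
\[
\limsup_{t\to\infty}\frac{\pm S_t(x)}{\sqrt{2\log\log t}}=\sigma(M).
\]
\end{itemize}
Moreover, $\sigma(\Mt)>0$ whenever $M$ has no boundary and $\varphi$ is not constant.
\end{theorem}

\begin{rmk}
Let us comment on the scope of these statements.
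\begin{itemize}
\item[(i)] For every closed $\mathscr C^1$ submanifold and every non-constant $\varphi$, the optimal almost sure bound for the error in \eqref{eq:S} has order $t^{-k/2}\sqrt{\log t}$. In particular, the law of the iterated logarithm is false for spherical averages.
\item[(ii)] Part (b) does not extend to all $\mathscr C^1$ submanifolds. Remark \ref{rmk:example} gives a $\mathscr C^1$ curve for which the upper limit equals $\sigma(M)>\sigma(\Mt)$.
\item[(iii)] The case $\sigma(M)=0$ is the analog of the coboundary case in the central limit theorem. It occurs, for example, if $M$ is a segment and $\varphi$ is a derivative along it. In this case we obtain only the upper bounds of Theorem \ref{thm:explicit}, and we do not determine the exact order.
\end{itemize}
\end{rmk}

\subsection{Upper functions and an integral test}

A finer question is which functions eventually dominate $S_t(x)$. For every $M$ the answer is the same as for $Z_t$, up to a negative power of $t$.

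\begin{theorem}\label{thm:transfer}
In both settings there is $c_0>0$ such that the following hold for every function $g:[1,\infty)\to\R$ that is bounded below.
\begin{itemize}
\item[\rm(a)] Suppose that, with positive probability, $Z_t\le g(t)$ for all large $t$. Then for $\nu$-a.e.\ $x$ one has $S_t(x)\le g(t)+t^{-c_0}$ for all large $t$.
\item[\rm(b)] Suppose that, with positive probability, $Z_t>g(t)$ for an unbounded set of $t$. Then for $\nu$-a.e.\ $x$ one has $S_t(x)>g(t)-t^{-c_0}$ for an unbounded set of $t$.
\end{itemize}
\end{theorem}

This leads to a zero--one law for submanifolds that satisfy
\begin{equation}\label{eq:sep}
\dist(M,sM)\gg s-1\quad\text{for all }s\ge1.
\end{equation}
Condition \eqref{eq:sep} holds whenever $M$ lies in the unit sphere of some norm, or in an affine hyperplane that misses the origin. Put $\sigma_t:=\|S_t\|_{L^2(\mu)}$. We will see that $\sigma_t\to\sigma(M)$.

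\begin{theorem}\label{thm:test}
In either setting, assume \eqref{eq:sep}, $\varphi\in\mathscr C_c^\infty(X)$ and $\sigma(M)>0$. Then for every positive, continuous, non-decreasing function $g$,
\[
\nu\big(S_t>\sigma_tg(t)\text{ for an unbounded set of }t\big)=
\begin{cases}0&\text{if }\int_1^\infty e^{-g(t)^2/2}\dd t<\infty,\\[1mm] 1&\text{if }\int_1^\infty e^{-g(t)^2/2}\dd t=\infty.\end{cases}
\]
\end{theorem}

Such results are usually deduced from an almost sure invariance principle. Here no such principle holds.

\begin{prop}\label{prop:noasip}
Under the assumptions of Theorem \ref{thm:test}, there is no coupling of the process $(S_t)$ on $(X,\nu)$ with $(Z_t)$ such that $S_t-Z_t\to0$ almost surely.
\end{prop}

\subsection{Outline of the paper}

Section \ref{sec:abstract} states a comparison theorem for the probabilities that $S$ and $Z$ cross a given barrier, together with estimates for $\Lambda$. Theorems \ref{thm:rate}, \ref{thm:explicit} and \ref{thm:transfer} are deduced there. The comparison theorem is proved in Section \ref{sec:comparison}, and the estimates for $\Lambda$ in Section \ref{sec:gauss}. Section \ref{sec:test} contains the proofs of Theorem \ref{thm:test} and Proposition \ref{prop:noasip}.

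The argument in \cite{BFK} uses moments of a fixed order, which costs a power of $t$. We instead cut $\fa$ into a growing number of boxes along root hyperplanes, and show that the joint characteristic function of their contributions factorizes. Thus, unlike \cite{BFK}, we use the group structure and not only multiple mixing.

Several ideas come from earlier work. Bounding correlations by averaging over a unipotent subgroup is the method of \cite{BEG,BG23}, and mixing estimates that require only partial regularity appear in the work of Wang \cite{Wang}. The use of blocks and gaps goes back to Bernstein, and Gou\"ezel \cite{Gou} combined it with characteristic functions. To pass from characteristic functions to maxima we adapt the approximation of a disjunction by Chebyshev polynomials from \cite{LN,NS}. We then apply a theorem of Chernozhukov, Chetverikov and Kato \cite{CCK}.

\section{A Comparison Theorem and Proofs of Theorems \ref{thm:rate}, \ref{thm:explicit} and \ref{thm:transfer}}\label{sec:abstract}

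From now on we subtract a constant from $\varphi$ so that $\mu(\varphi)=0$. Then $S_t(x)=t^{-k/2}\int_{tM}\varphi(a.x)\dd a$. Implicit constants may depend on $G,\Gamma,\nu,M$ and $\varphi$, as may the positive constants $C$ and $\kappa$, whose values can change from line to line. The H\"older norm of a function is the sum of its supremum norm and its $\theta$-H\"older constant.

\subsection{Two auxiliary statements}

For a non-empty bounded set $B\subset\fa$ and $K\ge1$, let $\mc H(B,K)$ be the set of functions $F:X\to\mathbb C$ such that $|F|\le1$ and
\[
|F(\exp(w)x)-F(x)|\le K\sup_{a\in B}\|\Ad(\exp a)w\|^\theta\qquad(w\in\mathfrak g,\ x\in X).
\]
Typical examples are Lipschitz functions of the values $\varphi(a.x)$, $a\in B$. We say that a process \textsl{crosses} a function $g$ if it is strictly larger than $g$ at some point of the domain of $g$. Fix $\eps:=1/(20d^2)$.

\begin{theorem}\label{thm:comparison}
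There is $c\in(0,1/10)$ such that the following holds for all large $T$. Let $B_0\subset\fa$ be the ball of radius $T^{1/2}$ about the origin. Let $F_0\in\mc H(B_0,T)$ be non-negative with $\nu(F_0)\ge1/T$, and put $\nu':=F_0\nu/\nu(F_0)$. Then for every $g:[T,T^{1+\eps}]\to(-\infty,\infty]$ that is bounded below,
\[
\Prob(Z\text{ crosses }g+T^{-c})-T^{-c}\le\nu'(S\text{ crosses }g)\le\Prob(Z\text{ crosses }g-T^{-c})+T^{-c}.
\]
\end{theorem}

\begin{prop}\label{prop:Lambda}
As $T\to\infty$, one has:
\begin{itemize}
\item[\rm(a)] $(\sigma(M)+o(1))\sqrt{2\log\log T}\le\Lambda(T)\le(\sigma(M)+o(1))\sqrt{2\log T}$;
\item[\rm(b)] $\Lambda(T)\ge(\sigma(\Mt)+o(1))\sqrt{2\log T}$;
\item[\rm(c)] $\Lambda(T)\le(\sigma(\Mt)+o(1))\sqrt{2\log T}$ if $M$ is of class $\mathscr C^\infty$;
\item[\rm(d)] $\Lambda(T)\le(\sigma(M)+o(1))\sqrt{2\log\log T}$ if $\Mr=M$.
\end{itemize}
\end{prop}

\subsection{Covariance estimates}

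Since $M$ is compact and of class $\mathscr C^1$,
\begin{equation}\label{eq:ahlfors}
\vol_k\{a\in tM:\|a-b\|\le r\}\ll r^k\qquad(t,r>0,\ b\in\fa).
\end{equation}
Hence $\int_{tM}e^{-\kappa\|a-b\|}\dd a\ll_\kappa1$ uniformly in $t$ and $b$. The action is exponentially mixing, so that
\begin{equation}\label{eq:mixing}
|\varrho(a)|\ll e^{-\kappa\|a\|}.
\end{equation}
This is well known, and it is also a special case of Lemma \ref{lem:isolated} below.

Let $(W(a))_{a\in\fa}$ be the continuous stationary centered Gaussian field with covariance function $\varrho$. For $f\in L^2(M)$ put
\[
Z^f_t:=t^{k/2}\int_Mf(a)W(ta)\dd a,
\]
and write $Z^N$ when $f$ is the indicator function of $N$. We may take $Z=Z^M$.

We use three standard facts about centered Gaussian processes \cite{AT,BLM}: Dudley's entropy bound, Gaussian concentration, and the Sudakov--Fernique inequality. By concentration, if all variances of a process $Y$ are at most $v^2$, then its supremum is sub-Gaussian about its mean with variance factor $v^2$. Consequently
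\begin{equation}\label{eq:union}
\E\sup_{I_1\cup\dots\cup I_J}Y\le\max_j\E\sup_{I_j}Y+v\sqrt{2\log J}.
\end{equation}
By the Sudakov--Fernique inequality,
\begin{equation}\label{eq:SF}
\min_{i\ne j}\E(Y_i-Y_j)^2\ge2v^2\quad\Longrightarrow\quad\E\max_{j\le J}Y_j\ge(1+o(1))\,v\sqrt{2\log J}.
\end{equation}

\begin{lem}\label{lem:cov}
Let $1\le s\le t$ and let $N\subset M$ be a Borel set.
\begin{itemize}
\item[\rm(a)] $\Var Z^f_t\ll\|f\|_2^2$, and $\Var Z^N_t\to\sigma(N)^2$ as $t\to\infty$.
\item[\rm(b)] $|\Cov(Z_s,Z_t)|\ll(s/t)^{k/2}e^{-\kappa\dist(sM,tM)}$.
\item[\rm(c)] If $\beta:N\to\fa$ is a Borel map with $\|\beta\|\le\delta\ll1$, then the variance of $t^{k/2}\int_N\big(W(ta+\beta(a))-W(ta)\big)\dd a$ is $O(\delta^\theta)$.
\item[\rm(d)] $\E\max_{[t,t+1]}|Z^N|\ll1$.
\end{itemize}
\end{lem}

\begin{proof}
The first bound in (a) follows from \eqref{eq:ahlfors}, \eqref{eq:mixing} and Schur's test. The same two estimates give (b). Next,
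\[
\Var Z_t^N=\int_N\int_{t(N-a)}\varrho(b)\dd b\dd a.
\]
The inner integral is uniformly bounded, and it tends to $\int_{T_aM}\varrho$ at every density point $a$ of $N$ outside $\partial M$. This proves (a).

In (c), the covariance of the integrands at $a$ and $a'$ is
\[
\ll\min\{\delta^{2\theta},e^{-\kappa t\|a-a'\|}\}\le\delta^\theta e^{-\kappa t\|a-a'\|/2},
\]
and it remains to integrate. Finally, (a) and (c) give $\Var(Z_t^N-Z_s^N)\ll(t-s)^\theta$ for $t-s\le1$, so (d) follows from Dudley's bound.
\end{proof}

\subsection{Proof of Theorems \ref{thm:rate} and \ref{thm:explicit} assuming Theorem \ref{thm:comparison} and Proposition \ref{prop:Lambda}}

Put
\[
T_n:=2^{(1+\eps)^n},\qquad I_n:=[T_n,T_{n+1}],\qquad\delta_n:=T_n^{-c},\qquad v:=1+\sup_{t\ge1}\sigma_t.
\]
Let $n$ be large and let $I\subset I_n$ be a compact interval. Apply Theorem \ref{thm:comparison} with $F_0=1$ to functions $g$ that are constant on $I$ and infinite elsewhere. Together with Gaussian concentration, this gives
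\begin{equation}\label{eq:conc}
\nu\Big(\big|\max_IS-\E\max_IZ\big|>y+1\Big)\le2e^{-y^2/(2v^2)}+2\delta_n\qquad(y\ge0).
\end{equation}
Take $I=I_n$ and $y=2v\sqrt{\log n}$, for both $\varphi$ and $-\varphi$. By the Borel--Cantelli Lemma, almost everywhere
\begin{equation}\label{eq:weak}
\max_{I_n}|S|\le\Lambda(T_{n+1})+O(\sqrt{\log n}).
\end{equation}
Note that $\log T_{n+1}\asymp\log t$ and $n\asymp\log\log t$ for $t\in I_n$. Hence \eqref{eq:weak} and Proposition \ref{prop:Lambda}(a) show that $|S_t|\ll\sqrt{\log t}$ for large $t$, almost everywhere.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The function $\Lambda$ is continuous, non-decreasing and unbounded, and $\Lambda(1)=0$. Choose $R_j$ with $\Lambda(R_j)=j$. By Proposition \ref{prop:Lambda}(a), $\log\log R_j\ll j^2\ll\log R_j$. Let $n_j$ be the least integer with $\delta_{n_j}\le j^{-4}$, so that $T_{n_j}=j^{O(1)}$. For large $j$, split $[1,R_j]$ into $[1,T_{n_j}]$ and the $O(j^2)$ non-empty intervals $I_n\cap[1,R_j]$ with $n\ge n_j$.

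Apply \eqref{eq:conc} with $y=v\sqrt{8\log j}$ to each of the latter intervals. The exceptional sets have total measure $O(j^{-2})$. Thus, almost everywhere, for all large $j$ each of these intervals $I$ satisfies
\[
\max_IS=\E\max_IZ+O(\sqrt{\log j}).
\]
The same holds for $I=[1,T_{n_j}]$, because there both terms are $O(\sqrt{\log j})$. By \eqref{eq:union}, the largest of the numbers $\E\max_IZ$ is $j+O(\sqrt{\log j})$. Therefore $\max_{[1,R_j]}S=j+O(\sqrt{\log j})$, and the first claim follows by monotonicity in $T$. The second claim follows from the first, applied to $\pm\varphi$, since $\Lambda$ increases to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Parts (a)--(c) follow from Proposition \ref{prop:Lambda}, combined with Theorem \ref{thm:rate} if $\sigma(M)>0$ and with \eqref{eq:weak} if $\sigma(M)=0$.

For the last assertion, note that the Fourier transform $\widehat\varrho$ is continuous and non-negative. It is not identically zero, since $\varrho(0)>0$. For a subspace $V\subset\fa$, the function $b\mapsto\int_{V+b}\varrho$ on $V^\perp$ has Fourier transform $\widehat\varrho|_{V^\perp}$, so it is positive definite. Hence
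\begin{equation}\label{eq:slice}
\int_V\varrho\ge0,\quad\text{with equality only if }\widehat\varrho=0\text{ on }V^\perp.
\end{equation}
Choose $\xi$ not orthogonal to $M$ with $\widehat\varrho(\xi)>0$, and let $a\in M$ maximize $|\langle\xi,a\rangle|$. Since $\partial M=\emptyset$, we have $\xi\perp T_aM$. Thus $a\in\Mt$ and $\int_{T_aM}\varrho>0$. Both conditions are open in $a$, so $\sigma(\Mt)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer} assuming Theorem \ref{thm:comparison}}

Let $p_n(g)$ denote the probability that $Z$ crosses $g$ on $I_n$.

\begin{lem}\label{lem:BC}
If $\sum_np_n(g)=\infty$, then each of the processes $S$ and $Z$ almost surely crosses $g-2\delta_n$ on $I_n$ for infinitely many $n$.
\end{lem}

\begin{proof}
Fix $q$ with $(1+\eps)^{q-1}\ge4k$, so that $T_{n+1}^{4k}\le T_{n+q}$. Restrict $n$ to a residue class modulo $q$ along which the series diverges, and fix $n_0$ in this class. For a continuous path $z$ put
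\[
f_n(z):=\min\Big\{1,\max\big\{0,\ \delta_n^{-1}\inf_{I_n}(g-z)-1\big\}\Big\},\qquad\Pi_n:=f_{n_0}f_{n_0+q}\cdots f_n.
\]
Then $f_n(z)=1$ if $z\le g-2\delta_n$ on $I_n$, and $f_n(z)=0$ if $z$ crosses $g-\delta_n$ on $I_n$. Both $f_n$ and $\Pi_n$ are $O(\delta_n^{-1})$-Lipschitz for the supremum norm. As $n_0$ is arbitrary, it suffices to show that the non-increasing sequences $\nu(\Pi_n(S))$ and $\E\,\Pi_n(Z)$ tend to $0$.

The function $\Pi_n(S)$ belongs to $\mc H(B,K)$, where $B$ is a ball of radius $O(T_{n+1})$ about the origin and $K\ll\delta_n^{-1}T_{n+1}^{k/2}$. Suppose that $\nu(\Pi_n(S))$ has a positive limit. Then for large $n$ Theorem \ref{thm:comparison} applies with $T=T_{n+q}$ and $F_0=\Pi_n(S)$, and gives
\[
\nu(\Pi_{n+q}(S))\le\nu(\Pi_n(S))\big(1-p_{n+q}(g)+\delta_{n+q}\big).
\]
This contradicts the divergence of the series.

Now let $U,V$ be jointly Gaussian vectors, and let $f,h$ be Lipschitz for the supremum norms. The Gaussian interpolation formula gives
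\[
|\Cov(f(U),h(V))|\le\operatorname{Lip}(f)\operatorname{Lip}(h)\max_{i,j}|\Cov(U_i,V_j)|.
\]
This applies to $\Pi_n(Z)$ and $f_{n+q}(Z)$, since the infima may be taken over a countable dense subset of the graph of $g$. By Lemma \ref{lem:cov}(b) we obtain
\[
\E\,\Pi_{n+q}(Z)\le\big(1-p_{n+q}(g)\big)\E\,\Pi_n(Z)+O\big(T_{n+q}^{2c-3/8}\big).
\]
The errors are summable, so $\E\,\Pi_n(Z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Take $c_0=c/2$, so that $t^{-c_0}\ge4\delta_n$ on $I_n$ for large $n$. In case (a), Lemma \ref{lem:BC} for $Z$ shows that $\sum_np_n(g+t^{-c_0}/2)<\infty$. The claim then follows from Theorem \ref{thm:comparison} and the Borel--Cantelli Lemma. In case (b), the Borel--Cantelli Lemma shows that $\sum_np_n(g)=\infty$, and we apply Lemma \ref{lem:BC} for $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:comparison}}\label{sec:comparison}

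\subsection{Root subgroups}

Choose linearly independent roots $\alpha_1,\dots,\alpha_d$ of $\fa$. In setting (II) we choose them among the roots $a_i-a_{m+j}$ of $U_{m,n}$, which span $\fa^*$ and are positive on $E$. Choose $e_i^\pm\in\mathfrak g_{\pm\alpha_i}$ that are the nilpotent elements of an $\mathfrak{sl}_2$-triple, and put $u_i^\pm(r):=\exp(re_i^\pm)$. In both settings $\nu$ is invariant under each $u_i^+$. For $\gamma\in G$ we write $(F\circ\gamma)(x):=F(\gamma x)$.

\begin{lem}\label{lem:gap}
For every $i$, every $r>0$ and every integer $R\ge1$, the operators
\[
PF:=\frac1R\sum_{j=1}^RF\circ u_i^+(2jr),\qquad QF:=\frac1R\sum_{j=1}^RF\circ u_i^-(2j/r)
\]
on the space $L_0^2(\mu)$ of functions with mean zero satisfy $\|PQ\|\le2R^{-\kappa}$.
\end{lem}

\begin{proof}
The representation $\pi$ of $G$ on $L^2_0(\mu)$ has a strong spectral gap \cite[Introduction]{KS}. Therefore some tensor power $\pi^{\otimes2l}$ is weakly contained in the regular representation $\lambda$ \cite{CHH}. By the spectral transfer principle \cite{Nevo}, $\|\pi(\tau)\|\le\|\lambda(\tau)\|^{1/(2l)}$ for every probability measure $\tau$ on $G$. So it suffices to prove that $\|PQ\|\le2R^{-1/2}$ in the regular representation.

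The matrices $\left(\begin{smallmatrix}1&2r\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2/r&1\end{smallmatrix}\right)$ are simultaneously conjugate to those with $r=1$. Hence they freely generate a discrete subgroup of $\SL_2(\R)$, and also of $\operatorname{PSL}_2(\R)$. Passing to the adjoint representation of $G$, we see that $\gamma_+:=u_i^+(2r)$ and $\gamma_-:=u_i^-(2/r)$ freely generate a discrete subgroup $\Delta<G$. The restriction of $\lambda$ to $\Delta$ is a multiple of $\ell^2(\Delta)$.

Let $A\subset\Delta$ be the set of reduced words that begin with $\gamma_-^{\pm1}$. The sets $\gamma_+^jA$, $j\in\Z$, are pairwise disjoint, and so are the sets $\gamma_-^j(\Delta\setminus A)$. Thus on $\ell^2(\Delta)$ the operators $P1_A$ and $Q^*1_{\Delta\setminus A}$ have norm at most $R^{-1/2}$. Since $PQ=P1_AQ+P1_{\Delta\setminus A}Q$, the claim follows.
\end{proof}

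Put $\Omega_T:=\fa$ in setting (I) and $\Omega_T:=\bigcup_{t\ge T}tM$ in setting (II). For every function $\Phi$ with H\"older norm at most $K$ we have
\begin{equation}\label{eq:equi}
|\nu(\Phi\circ a)-\mu(\Phi)|\ll Ke^{-\kappa T}\qquad(a\in\Omega_T).
\end{equation}
In setting (I) the left-hand side vanishes. In setting (II), for $\Phi\in\mathscr C_c^\infty(X)$ and $a\in E$, it is $\ll\|\Phi\|_{\mathscr C^l}\exp(-\kappa\min_i|a_i|)$ for some fixed $l$. This is the case of one function in \cite[Theorems 1.1 and 1.2]{BG23}, and it goes back to \cite{KM,Shi}. Cut-off functions with uniformly bounded derivatives remove the assumption of compact support. Convolution with a bump function of radius $\delta$ then gives the bound $\ll K(\delta^\theta+\delta^{-l}e^{-\kappa T})$, and optimizing in $\delta$ gives \eqref{eq:equi}.

\subsection{A decoupling lemma}

We record three consequences of the definition of $\mc H(B,K)$.
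\begin{itemize}
\item[(H1)] If $F\in\mc H(B,K)$ and $F'\in\mc H(B',K')$, then $FF'\in\mc H(B\cup B',K+K')$.
\item[(H2)] If $F\in\mc H(B,K)$ and $\gamma\in G$, then $F\circ\gamma\in\mc H\big(B,K\sup_{a\in B}\|\Ad(e^a\gamma e^{-a})\|^\theta\big)$.
\item[(H3)] If $F\in\mc H(B,K)$ and $a\in B$, then $F=\Phi\circ a$, where $\Phi$ has H\"older norm $\ll Ke^{C\operatorname{diam}B}$.
\end{itemize}

A \textsl{grid} with parameters $(\ell_i,L_i)_{i\le d}$ consists, for each $i$, of a family of closed intervals of length at most $L_i$ at mutual distances at least $\ell_i$. Its \textsl{boxes} are the sets $\{a\in\fa:\alpha_i(a)\in J_i\text{ for all }i\}$, where $J_i$ belongs to the $i$-th family. In the next lemma the number of boxes may be exponentially large in $\ell_1$.

\begin{lem}\label{lem:decouple}
There are $D>1$ and $\kappa>0$ with the following property. Let $\mc B$ be a finite family of non-empty subsets of $\Omega_T$ that lie in distinct boxes of a grid, and let $F_B\in\mc H(B,K)$ for $B\in\mc B$. Put $\ell_{d+1}:=T$, and assume that
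\[
D\log(2K\#\mc B)\le\ell_1,\qquad\ell_i\le L_i\le\ell_{i+1}/D\quad(1\le i\le d).
\]
Then the inequality
\begin{equation}\label{eq:decouple}
\Big|\nu\Big(F_0\prod_{B\in\mc B}F_B\Big)-\nu(F_0)\prod_{B\in\mc B}\mu(F_B)\Big|\le e^{-\kappa\ell_1}
\end{equation}
holds for $F_0=1$. It also holds for any $F_0\in\mc H(B_0,K)$, provided that $\sup_{B_0}\alpha_1\le\inf_B\alpha_1-2L_1$ for all $B\in\mc B$.
\end{lem}

\begin{proof}
Put $K_1:=K$ and $K_{i+1}:=K_ie^{C_1L_i}$, where $C_1$ is a large constant independent of $D$. The assumptions give
\begin{equation}\label{eq:Ki}
\log(2K_i\#\mc B)\ll\ell_i/D\qquad(1\le i\le d+1).
\end{equation}
We prove the following statement by downward induction on $i=d+1,\dots,1$, for large $D$ and with $\kappa_i>0$ independent of $D$.

\smallskip
\noindent$(*_i)$ \emph{Suppose that the boxes containing the members of $\mc B'\subset\mc B$ share the intervals $J_1,\dots,J_{i-1}$. Then for all $F_B\in\mc H(B,K_i)$ and both $\tau\in\{\mu,\nu\}$,}
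\[
\Big|\tau\Big(\prod_{B\in\mc B'}F_B\Big)-\prod_{B\in\mc B'}\mu(F_B)\Big|\le e^{-\kappa_i\ell_1}.
\]

For $i=d+1$ there is a single box, whose diameter is $O(T/D)$. By (H3), \eqref{eq:equi} and \eqref{eq:Ki}, the error is $\ll e^{CT/D-\kappa T}$. This is at most $e^{-\ell_1}$ for large $D$.

Assume $(*_{i+1})$. Group the members of $\mc B'$ into slabs according to the interval $J_i$, and order the slabs from left to right. Fix a slab, and let $s$ be the left endpoint of its interval. Let $H$ be the product of the $F_B$ over this slab, and let $F$ be the product over all earlier slabs. We apply Lemma \ref{lem:gap} with
\[
r=e^{-s+\ell_i/2},\qquad R=\lceil e^{\ell_i/4}\rceil.
\]
On the earlier slabs $\alpha_i(a)\le s-\ell_i$, so $Rre^{\alpha_i(a)}\ll e^{-\ell_i/4}$. On the present slab $\alpha_i(a)\ge s$, so $Rr^{-1}e^{-\alpha_i(a)}\ll e^{-\ell_i/4}$. By (H1) and \eqref{eq:Ki}, for $1\le j\le R$ we get
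\[
\|F\circ u_i^+(2jr)-F\|_\infty\le e^{-\theta\ell_i/8},\qquad\|QH-H\|_\infty\le e^{-\theta\ell_i/8}.
\]
Put $H_0:=H-\mu(H)$. The first bound and the invariance of $\tau$ under $u_i^+$ give
\begin{equation}\label{eq:d1}
|\tau(FH_0)|\le|\tau(F\cdot PH_0)|+2e^{-\theta\ell_i/8}\le\tau(|PH_0|^2)^{1/2}+2e^{-\theta\ell_i/8}.
\end{equation}
The second bound and Lemma \ref{lem:gap} give
\begin{equation}\label{eq:d2}
\mu(|PH_0|^2)^{1/2}\le\|PQH_0\|_{L^2(\mu)}+e^{-\theta\ell_i/8}\ll e^{-\kappa\ell_i}.
\end{equation}

To compare these, write $|PH_0|^2=|PH|^2-2\operatorname{Re}\big(\overline{\mu(H)}PH\big)+|\mu(H)|^2$. The function $|PH|^2$ is an average of products over the slab of functions $(F_B\circ u)\overline{(F_B\circ u')}$, where $u$ and $u'$ have the form $u_i^+(2jr)$. On the slab $Rre^{\alpha_i(a)}\ll e^{2L_i}$, and $\|\Ad u_i^+(y)\|$ grows polynomially in $y$. By (H1) and (H2), these functions lie in $\mc H(B,K_{i+1})$ if $C_1$ is large. The same is true of the factors $F_B\circ u$ that occur in $PH$. Applying $(*_{i+1})$ to both $\tau$ and $\mu$, we obtain
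\begin{equation}\label{eq:d3}
\tau(|PH_0|^2)=\mu(|PH_0|^2)+O(e^{-\kappa_{i+1}\ell_1}).
\end{equation}

By \eqref{eq:d1}--\eqref{eq:d3}, $\tau(FH)=\tau(F)\mu(H)+O(e^{-\kappa\ell_1})$. By $(*_{i+1})$ again, $\mu(H)$ differs from the product of the $\mu(F_B)$ over the slab by at most $e^{-\kappa_{i+1}\ell_1}$. We now remove the slabs one at a time from the right. The errors add up, and there are at most $\#\mc B\le e^{\ell_1/D}$ slabs. This proves $(*_i)$.

Statement $(*_1)$ gives \eqref{eq:decouple} for $F_0=1$. For general $F_0$, include it as a factor of $F$ in the step $i=1$. This is allowed because $\alpha_1\le s-\ell_1$ on $B_0$ for every slab.
\end{proof}

\subsection{Moment estimates}

The estimates of this subsection are close to \cite[Lemma 3.1]{BFK}. We use them only to bound small pieces of $S_t$.

\begin{lem}\label{lem:isolated}
Let $\psi_1,\dots,\psi_p$ have H\"older norm $O(1)$, with $\mu(\psi_1)=0$. Let $a_1,\dots,a_p\in\Omega_T$ satisfy $\|a_1-a_j\|\ge\rho$ for all $j\ge2$, where $0\le\rho\le T$. Then $|\nu(\prod_j\psi_j\circ a_j)|\ll_pe^{-\kappa(p)\rho}$ for some $\kappa(p)>0$.
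\end{lem}

\begin{proof}
We may assume that $\rho$ is large and $|\psi_j|\le1$. Let $L_i=p\ell_i$ and $\ell_{i+1}=DL_i$ for $i<d$, and let $L_d=p\ell_d$ be a small constant multiple of $\rho$. For each $i$, order the numbers $\alpha_i(a_j)$ and cut them into clusters at all gaps of length at least $\ell_i$. The convex hulls of the clusters form a grid whose boxes have diameter less than $\rho$. Thus $a_1$ is alone in its box, and Lemma \ref{lem:decouple} gives the claim.
\end{proof}

For a Borel set $N\subset tM$ put $S_t[N](x):=t^{-k/2}\int_N\varphi(a.x)\dd a$. Define $Z_t[N]$ in the same way, with $W(a)$ in place of $\varphi(a.x)$.

\begin{lem}\label{lem:moments}
For all $p\ge1$, $\eta>0$ and $s,t\ge1$ with $|s-t|\le1$,
\[
\|S_t[N]\|_{L^p(\nu)}\ll_{p,\eta}t^\eta\Big(\frac{1+\vol_k(N)}{t^k}\Big)^{1/2},\qquad\|S_t-S_s\|_{L^p(\nu)}\ll_{p,\eta}t^\eta|t-s|^{\theta/2}.
\]
The same bounds hold for $\mu$ and for the process $Z$. For $t\ge T$ they also hold for the measure $\nu'$ of Theorem \ref{thm:comparison}.
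\end{lem}

\begin{proof}
We may assume that $p$ is even and $\eta<1$. Let $(\psi_a)_{a\in N}$ be a measurable family of real functions with $\mu(\psi_a)=0$, H\"older norm $O(1)$, and $|\psi_a|\le\delta\ll1$. Expand the $p$-th moment of $\int_N\psi_a(a.x)\dd a$ as an integral over $N^p$, and put $\rho=t^{\eta/k}$.

Suppose that some point of a tuple is at distance at least $\rho$ from all the others. Then the integrand is $\ll\min\{\delta^p,e^{-\kappa(p)\rho}\}\le\delta^{p/2}e^{-\kappa(p)\rho/2}$, so such tuples contribute $O(\delta^{p/2})$. For any other tuple, the graph that joins points at distance less than $\rho$ has at most $p/2$ components. By \eqref{eq:ahlfors}, these tuples have measure $\ll(1+\vol_k(N))^{p/2}\rho^{kp}$. Hence
\[
\Big\|\int_N\psi_a\circ a\dd a\Big\|_{L^p(\nu)}\ll t^\eta\delta^{1/2}(1+\vol_k(N))^{1/2}.
\]
Taking $\psi_a=\varphi$ gives the first bound. For the second, take $N=tM$ and $\psi_a=\varphi-(s/t)^{k/2}\varphi\circ((s/t-1)a)$, so that $\delta\ll|t-s|^\theta$.

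The measure $\mu$ is covered by setting (I). For $Z$, every $L^p$-norm is a constant multiple of the $L^2$-norm, which equals the corresponding norm in $L^2(\mu)$. Finally $\nu'\le T\nu$, so passing to $\nu'$ costs a factor $T^{1/p}$, and $p$ may be taken arbitrarily large.
\end{proof}

\subsection{From characteristic functions to maxima}

Let us call two processes with the same index set \textsl{$\delta$-close} if, for every $g$ that is bounded below, the probability that either one crosses $g$ is at most $\delta$ plus the probability that the other crosses $g-\delta$. This notion satisfies the triangle inequality. Two processes that can be coupled so as to differ by at most $\delta$, outside an event of probability $\delta$, are $\delta$-close. Indices at which $g=\infty$ may be discarded.

\begin{lem}\label{lem:fourier}
Let $n$ be large and $J\le n$. Let $U,V$ be random vectors in $\R^J$ whose coordinates have second moments at most $n$. Suppose that
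\[
\big|\E e^{i\langle y,U\rangle}-\E e^{i\langle y,V\rangle}\big|\le\exp(-n^{2/3})\quad\text{whenever }\|y\|_1\le n^5.
\]
Then $U$ and $V$ are $O(1/n)$-close.
\end{lem}

\begin{proof}
Let $A_U$ be the event that $U$ crosses $g$, and $A_V$ the event that $V$ crosses $g-1/n$. By symmetry, it suffices to show that $\Prob(A_U)\le\Prob(A_V)+O(1/n)$. Outside events of probability $O(n^{-2})$, all coordinates of $U$ and $V$ lie in $(-n^2,n^2)$. We may therefore assume that $g_j\ge-n^2$ for all $j$.

Let $h$ be the convolution of the indicator function of $[-1/(2n),2n^2+1]$ with the Fej\'er kernel of integral $1$ and spectrum $[-n^4,n^4]$. Then $0\le h\le1$ and $\|\widehat h\|_1\ll n^6$. Moreover, $h\ge1/2$ on $[0,2n^2]$ and $h\ll n^{-3}$ on $(-\infty,-1/n]$. For $z\in\R^J$ put
\[
\Sigma(z):=\sum_{j\le J}h(z_j-g_j)\in[0,n].
\]
Let $\mathsf T_l$ be the Chebyshev polynomial of degree $l:=\lceil2\sqrt n\log(2n)\rceil$, and put
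\[
q(s):=\mathsf T_l\Big(1+\frac{1-2s}{2n}\Big)\Big/\,\mathsf T_l\Big(1+\frac1{2n}\Big).
\]
The denominator is at least $\frac12(1+n^{-1/2})^l\ge n$. Thus $q(0)=1$, $|q|\le1$ on $[0,n]$, and $|q|\le1/n$ on $[1/2,n]$. Also $q\ge-1/n$ on $[0,n]$. By Markov's inequality for polynomials, $|q'|\le2l^2/n\ll\log^2n$ on $[0,n]$.

On $A_U$ we have $\Sigma(U)\ge1/2$, outside an event of probability $O(n^{-2})$. Off $A_V$ we have $\Sigma(V)\ll n^{-2}$. It follows that
\[
\E q(\Sigma(U))\le1-\Prob(A_U)+O(1/n),\qquad\E q(\Sigma(V))\ge1-\Prob(A_V)-O(1/n).
\]
The function $\Sigma$ is the Fourier transform of a complex measure on $\{\|y\|_1\le n^4\}$ of total variation $O(n^7)$. By the recursion $\mathsf T_{j+1}(s)=2s\mathsf T_j(s)-\mathsf T_{j-1}(s)$, the function $q\circ\Sigma$ is the Fourier transform of a measure on $\{\|y\|_1\le ln^4\}$ of total variation at most $(Cn^7)^l$. So the two expectations differ by at most $\exp(C\sqrt n\log^2n-n^{2/3})\le1/n$.
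\end{proof}

We also need the following result. It is obtained from the cited theorem by rescaling, including $g$ in the means, and taking the Borel set there to be a half-line.

\begin{theorem}[{\cite[Theorem 3.1]{CCK}}]\label{thm:CCK}
Let $(\xi_B)$ be a finite family of independent centered random vectors in $\R^J$, $J\ge2$, with finite third moments. Let $(\zeta_B)$ be independent centered Gaussian vectors with the same covariance matrices. For $\delta>0$ put
\[
\mc E:=\max_j\sum_B\E|\xi_{B,j}|^3+\sum_B\ \sum_{Y\in\{\xi_B,\zeta_B\}}\E\big[\|Y\|_\infty^3\,1_{\{\|Y\|_\infty>\delta/\log J\}}\big].
\]
Then $\sum_B\xi_B$ and $\sum_B\zeta_B$ are $O\big(\delta+\delta^{-3}\mc E\log^2J\big)$-close, with an absolute implicit constant.
\end{theorem}

\subsection{Completion of the proof}

In this subsection, \emph{close} means $O(T^{-\kappa})$-close, with constants independent of $T$, $F_0$ and the grid chosen below. We must show that $S$, under $\nu'$, and $Z$ are close on $[T,T^{1+\eps}]$.

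\smallskip\noindent\emph{Step 1: discretization.}
Partition $[T,T^{1+\eps}]$ into at most $n:=\lceil T^{6/5}\rceil$ intervals of length at most $T^{-\eps}$, and let $\mc T$ be the set of their left endpoints. By Lemma \ref{lem:moments} and Kolmogorov's chaining inequality, the oscillation of $S$ on each interval has norm $\ll_pT^{-\eps\theta/3}$ in $L^p(\nu')$, for every $p$. Taking $p$ large, we see that all these oscillations are at most $T^{-\eps\theta/4}$ outside a set of measure $O(1/T)$. The same holds for $Z$.

Thus both processes are close to their piecewise constant versions. For the latter, $g$ may be replaced by its infimum on each interval. So it suffices to compare $(S_t)_{t\in\mc T}$ with $(Z_t)_{t\in\mc T}$.

\smallskip\noindent\emph{Step 2: a random grid.}
A fixed grid would not do, because for some $t$ a large part of $tM$ may lie in a gap. Put
\[
\ell_i:=T^{1-2(d-i+1)\eps},\qquad L_i:=T^\eps\ell_i,
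\]
so that $\ell_1\ge T^{9/10}$ and $L_d=T^{1-\eps}$. Consider the grid with intervals $\omega_i+(L_i+\ell_i)j+[0,L_i]$, $j\in\Z$, where the $\omega_i$ are independent and uniform in $[0,L_i+\ell_i]$. Call the box that contains the origin, if there is one, \emph{central}. Let $\mc T_\omega$ be empty if $B_0$ is not contained in a box. Otherwise, let $\mc T_\omega$ consist of those $t\in\mc T$ for which the part of $tM$ not covered by the non-central boxes has volume at most $T^{-\eps/2}t^k$.

A given point lies in no box with probability $O(T^{-\eps})$. The same bound holds for the event that $B_0$ is not contained in a box. By \eqref{eq:ahlfors}, the central box meets $tM$ in volume $O(T^{-\eps}t^k)$. Markov's inequality shows that each $t\in\mc T$ lies in $\mc T_\omega$ with probability $1-O(T^{-\eps/2})$.

Apply this to the first time $t\in\mc T$ at which a given path exceeds a given barrier. By Fubini's theorem, the probability that $S$ or $Z$ crosses the barrier on $\mc T$ equals the average over $\omega$ of the probability that it does so on $\mc T_\omega$, up to $O(T^{-\eps/2})$. It therefore suffices to fix $\omega$ with $\mc T_\omega\ne\emptyset$ and to compare the two processes on $\mc T_\omega$.

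\smallskip\noindent\emph{Step 3: decoupling.}
Let $\mc B$ be the family of non-empty intersections of non-central boxes with $\bigcup_{t\in\mc T_\omega}tM$. Then
\[
\#\mc B\ll\prod_{i}\frac{T^{1+\eps}}{L_i}=T^{d(d+1)\eps}\le T^{1/10}.
\]
Define the random vectors
\[
\xi_B:=\big(S_t[tM\cap B]\big)_{t\in\mc T_\omega},\qquad\zeta_B:=\big(Z_t[tM\cap B]\big)_{t\in\mc T_\omega}.
\]
By Lemma \ref{lem:moments}, each coordinate of $(S_t)_{t\in\mc T_\omega}-\sum_B\xi_B$ has norm $\ll_pT^{-\eps/5}$ in $L^p(\nu')$. Markov's inequality with large $p$ and a union bound show that $(S_t)_{t\in\mc T_\omega}$ is close to $\sum_B\xi_B$. In the same way, $(Z_t)_{t\in\mc T_\omega}$ is close to $\sum_B\zeta_B$.

Let $\xi_B^*$ be independent vectors, each with the law of $\xi_B$ under $\mu$. Let $\zeta_B^*$ be independent vectors, each with the law of $\zeta_B$. By Lemma \ref{lem:moments}, the coordinates of the four sums $\sum\xi_B$, $\sum\xi_B^*$, $\sum\zeta_B$ and $\sum\zeta_B^*$ have second moments at most $n$.

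For $\|y\|_1\le n^5$, the function $F_B:=e^{i\langle y,\xi_B\rangle}$ belongs to $\mc H(B,T^C)$. We apply Lemma \ref{lem:decouple}. In setting (I) we add $B_0$ to the family $\mc B$. In setting (II) we use the last assertion of the lemma, which applies because $\alpha_1\gg T$ on $\Omega_T$. After dividing by $\nu(F_0)$, we get
\[
\Big|\nu'\big(e^{i\langle y,\sum\xi_B\rangle}\big)-\E e^{i\langle y,\sum\xi^*_B\rangle}\Big|\le T\exp(-\kappa T^{9/10})\le\exp(-n^{2/3}).
\]
By Lemma \ref{lem:fourier}, $\sum\xi_B$ is close to $\sum\xi_B^*$.

Distinct boxes are at distance $\gg\ell_1$. By \eqref{eq:mixing}, the covariance matrices of the Gaussian vectors $\sum\zeta_B$ and $\sum\zeta_B^*$ differ by at most $T^Ce^{-\kappa\ell_1}$ in each entry. Hence Lemma \ref{lem:fourier} shows that these two vectors are close as well.

\smallskip\noindent\emph{Step 4: independent boxes.}
The vectors $\xi_B^*$ and $\zeta_B^*$ are centered and have the same covariance matrix. The numbers $w_{B,t}:=t^{-k}(1+\vol_k(tM\cap B))$ satisfy $w_{B,t}\ll T^{-\eps}$ and $\sum_Bw_{B,t}\ll1$. Lemma \ref{lem:moments} therefore gives
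\[
\|\xi^*_{B,t}\|_p+\|\zeta^*_{B,t}\|_p\ll_pT^{-\eps/3},\qquad\sum_B\E|\xi^*_{B,t}|^3\ll T^{-\eps/3}.
\]
Apply Theorem \ref{thm:CCK} with $\delta=T^{-\eps/12}$, repeating a coordinate if $\#\mc T_\omega=1$. The first bound, with $p$ large, shows that the truncated moments in $\mc E$ sum to $O(1/T)$. Thus $\delta^{-3}\mc E\ll T^{-\eps/12}$, and $\sum\xi_B^*$ is close to $\sum\zeta_B^*$. By the triangle inequality, $S$ and $Z$ are close on $\mc T_\omega$. This proves Theorem \ref{thm:comparison}.\qed

\section{Proof of Proposition \ref{prop:Lambda}}\label{sec:gauss}

For a Borel set $N\subset M$ put $\Lambda^N(T):=\E\max_{[1,T]}Z^N$.

\subsection{The general bounds}

Cover $[t_0,T]$ by unit intervals, where $t_0$ is large and fixed. By \eqref{eq:union} and Lemma \ref{lem:cov}(a),(d),
\begin{equation}\label{eq:upperN}
\Lambda^N(T)\le(\sigma(N)+o(1))\sqrt{2\log T}.
\end{equation}
Given $\eta>0$, Lemma \ref{lem:cov}(a),(b) provide $q>1$ such that $\E(Z_{q^i}-Z_{q^j})^2\ge2\sigma(M)^2-\eta$ for all distinct $i,j\ge1$. There are $\lfloor\log T/\log q\rfloor$ such times up to $T$, so \eqref{eq:SF} completes the proof of (a).

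\subsection{The transversal part}

Fix a compact set $N\subset\Mt$ and $\eta>0$. The map $(s,a)\mapsto sa$ on $[1,2]\times M$ is an immersion at every point of $[1,2]\times N$. So it is bi-Lipschitz on each of finitely many sets that cover $[1,2]\times N$. Hence the set $\{(s,a)\in[1,2]\times N:\|sa-b\|\le r\}$ has measure $O_N(r^{k+1})$ for all $b$ and $r$. Rescaling and using \eqref{eq:mixing}, we obtain
\[
\int_T^{2T}\int_{sN}|\varrho(a-b)|\dd a\dd s\ll_N1\qquad(b\in\fa).
\]
Consequently the function
\[
\Theta(s,t):=(st)^{-k/2}\int_{sN}\int_{tM}|\varrho(a-b)|\dd b\dd a
\]
has integral $O_N(T)$ over $[T,2T]^2$.

Choose $J=\lfloor T/\log T\rfloor$ independent uniform points of $[T,2T]$. The expected number of ordered pairs of distinct points with $\Theta>\eta$ is $O_{N,\eta}(J^2/T)=o(J)$. Deleting one point from each such pair, we find at least $J/2$ points such that $\Theta(s,t)\le\eta$ for any two distinct points $s,t$ among them.

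Put $N':=M\setminus N$. For such $s,t$, both $\Cov(Z_s^N,Z_t^N)$ and $\Cov(Z_s^N,Z_t^{N'})$ are at most $\eta$ in absolute value. Also $\Cov(Z_t^N,Z_t^{N'})\to0$ by Lemma \ref{lem:cov}(a), because $\sigma(M)^2=\sigma(N)^2+\sigma(N')^2$. It follows that
\begin{align*}
\E(Z_s-Z_t)^2&\ge\E(Z_s^N-Z_t^N)^2+2\Cov\big(Z_s^N-Z_t^N,\,Z_s^{N'}-Z_t^{N'}\big)\\
&\ge2\sigma(N)^2-6\eta-o(1).
\end{align*}
Apply \eqref{eq:SF}, let $\eta\to0$, and let $N$ exhaust $\Mt$. This proves (b).

\subsection{The radial part of a smooth submanifold}

Let $M$ be of class $\mathscr C^\infty$, and let $\mathbf n(a)$ be the component of $a$ normal to $T_aM$. This is a smooth map on $M$ with zero set $\Mr$. If $\mathbf n$ vanishes to finite order at an interior point, then in local coordinates it is non-zero on a truncated open cone with vertex there. Hence $\mathbf n$ vanishes to infinite order at every interior density point of $\Mr$.

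Let $N$ be a compact set of such points. We can make $\sigma(M\setminus N)$ as close to $\sigma(\Mt)$ as we wish, and $\Lambda\le\Lambda^N+\Lambda^{M\setminus N}$. By \eqref{eq:upperN}, part (c) reduces to showing that
\begin{equation}\label{eq:radial}
\Lambda^N(T)=o(\sqrt{\log T}).
\end{equation}

Let $\Phi_h$ be the local flow of the tangent vector field $a-\mathbf n(a)$. For every $l$ and small $h\ge0$, Taylor's theorem gives $\|\mathbf n(\Phi_h(a))\|\ll_lh^l$ uniformly in $a\in N$. Integrating the differential equation, we get $\|\Phi_h(a)-e^ha\|\ll_lh^l$.

Fix $\eta\in(0,1)$ and take $l\ge2/\eta$. For large $t$ and $0\le h\le t^{-\eta}$ we then have $\|t\Phi_h(a)-te^ha\|\ll_\eta1/t$. By Lemma \ref{lem:cov}(c), $Z^N_{te^h}$ differs by $o(1)$ in $L^2$ from
\[
(te^h)^{k/2}\int_NW(t\Phi_h(a))\dd a=e^{kh/2}Z_t^{f_h},
\]
where $f_h$ is the density of the image of $\vol_k|_N$ under $\Phi_h$. As $h\to0$ we have $f_h\to1_N$ in $L^2(M)$. So Lemma \ref{lem:cov}(a) gives
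\begin{equation}\label{eq:slow}
\sup_{0\le h\le t^{-\eta}}\Var\big(Z^N_{te^h}-Z^N_t\big)\to0\quad\text{as }t\to\infty.
\end{equation}

Let $t_1=1$ and $t_{j+1}=t_j+t_j^{1-\eta}$, and let $t^*$ denote the largest $t_j\le t$. There are $O_\eta(T^\eta)$ terms $t_j\le T$. By \eqref{eq:union},
\[
\E\max_{t\le T}Z^N_{t^*}\le C\sqrt{\eta\log T}+O_\eta(1),
\]
with $C$ independent of $\eta$. Next, cover $[1,T]$ by $O_\eta(T)$ intervals of length at most $1$ on which $t^*$ is constant. On each of them the process $Z^N_t-Z^N_{t^*}$ has expected supremum $O(1)$, by Lemma \ref{lem:cov}(d). Its variance tends to $0$ by \eqref{eq:slow}. By \eqref{eq:union}, its expected supremum over $[1,T]$ is $o(\sqrt{\log T})$. Letting $\eta\to0$ proves \eqref{eq:radial}, and hence (c).

\subsection{Cones}

Suppose that $\Mr=M$. Then $a\mapsto a$ is a continuous tangent vector field on $M$. By Peano's theorem it has an integral curve in $M$ through each interior point $a$. By uniqueness of solutions in $\fa$, this curve is $h\mapsto e^ha$. Thus $e^ha$ stays in $M$ until it reaches $\partial M$.

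The points of $M$ within distance $r$ of $\partial M$ have volume $O(r)$. Therefore the symmetric difference of $M$ and $e^hM$ has volume $O(h)$ for $0\le h\le1$. Lemma \ref{lem:cov}(a) now gives $\Var(Z_{te^h}-Z_t)\ll h$, and Dudley's bound gives $\E\max_{[t,et]}Z\ll1$. Covering $[t_0,T]$ by $O(\log T)$ such intervals and applying \eqref{eq:union} proves (d).\qed

\begin{rmk}\label{rmk:example}
Let $d=2$, identify $\fa$ with $\mathbb C$, and let $\varphi$ be non-constant. Consider the $\mathscr C^1$ curve $M=\{re^{i\vartheta(r)}:1\le r\le2\}$, where $\vartheta(1)=0$ and
\[
\vartheta'(r)=\sum_{j\ge2}\max\Big\{0,\ \frac1{2j^2}-\dist(2^jr,\Z)\Big\}\le\frac13.
\]
The zero set of $\vartheta'$ parametrizes $\Mr$, and it has measure at least $1-\sum_{j\ge2}j^{-2}>0$. On the other hand, $\vartheta(r+h)-\vartheta(r)\gg h\log^{-4}(2/h)$. In particular, the tangent lines at distinct points of $\Mr$ are distinct. Since $\widehat\varrho$ is real analytic by \eqref{eq:mixing}, it vanishes on only finitely many lines through the origin. So \eqref{eq:slice} gives $\sigma(\Mr)>0$.

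Now let $T\le s<t\le2T$ with $t-s\ge T^\eta$, and let $r,r'\in[1,2]$. If $|sr-tr'|\le T^\eta/2$, then $r-r'\ge T^{\eta-1}/4$. Hence $\dist(sM,tM)\gg T^\eta\log^{-4}T$. Lemma \ref{lem:cov} and \eqref{eq:SF}, applied to about $T^{1-\eta}$ such times with $\eta$ arbitrarily small, show that $\Lambda(T)\sim\sigma(M)\sqrt{2\log T}$. So for this curve the upper limit in Theorem \ref{thm:explicit}(a) equals $\sigma(M)>\sigma(\Mt)$.
\end{rmk}

\section{Proof of Theorem \ref{thm:test} and Proposition \ref{prop:noasip}}\label{sec:test}

We use a special case of Watanabe's test for non-stationary Gaussian processes.

\begin{theorem}[\cite{Wat}; see also \cite{QW}]\label{thm:Wat}
Let $Y$ be a continuous centered Gaussian process with unit variance. Suppose that for all large $s,t$,
\begin{equation}\label{eq:Wat}
\|Y_t-Y_s\|_2\asymp\min\{1,|t-s|\},\qquad|\E Y_sY_t|\ll e^{-\kappa|t-s|}.
\end{equation}
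Let $g$ be positive, continuous and non-decreasing for large $t$. Then the probability that $Y_t>g(t)$ for an unbounded set of $t$ is $0$ if $\int^\infty e^{-g(t)^2/2}\dd t$ converges, and is $1$ otherwise.
\end{theorem}

\begin{lem}\label{lem:Y}
Under the assumptions of Theorem \ref{thm:test}, the process $Y_t:=Z_t/\sigma_t$ satisfies \eqref{eq:Wat}.
\end{lem}

\begin{proof}
By \eqref{eq:sep} we have $\dist(sM,tM)\gg|t-s|$, so the second condition follows from Lemma \ref{lem:cov}(a),(b). In particular, there is $q\ge1$ such that $\|Y_{t+h}-Y_t\|_2\ge1$ for all $h\ge q$ and all large $t$.

Differentiate $S_t=t^{k/2}\int_M\varphi\circ(ta)\dd a$ once or twice in $t$. The result is a linear combination, with bounded coefficients, of terms $t^{k/2}\int_Mf(a)\,\psi\circ(ta)\dd a$. Here $f$ is a monomial, and $\psi$ is $\varphi$ or one of its derivatives along $\fa$, so $\mu(\psi)=0$. These terms are bounded in $L^2(\mu)$ by Lemma \ref{lem:cov}(a) applied to $\psi$. Since $\sigma_t\to\sigma(M)>0$, the curve $t\mapsto Y_t\in L^2$ has bounded first and second derivatives for large $t$. Thus
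\begin{equation}\label{eq:taylor}
\|Y_{t+h}-Y_t\|_2=h\|Y'_t\|_2+O(h^2)\qquad(0\le h\le1),
\end{equation}
which gives the upper bound in the first condition.

As in Lemma \ref{lem:cov}(a), $\Cov(Z_t,Z_{t+h})\to\int_M\int_{T_aM}\varrho(b+ha)\dd b\dd a$ as $t\to\infty$. Hence the limit $\Delta(h):=\lim_{t\to\infty}\|Y_{t+h}-Y_t\|_2$ exists. By equicontinuity, the convergence is uniform for bounded $h$. The function $\Delta$ is subadditive and is at least $1$ on $[q,\infty)$. Therefore $\Delta(h)\ge1/\lceil q/h\rceil\ge h/(2q)$ for $0<h\le q$.

Taking a small fixed $h$ in \eqref{eq:taylor}, we find that $\|Y_t'\|_2\ge1/(4q)$ for large $t$. Then \eqref{eq:taylor} gives the lower bound for all $h$ up to some $h_1>0$. Uniform convergence gives it for $h_1\le h\le q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Put $g_1:=\min\{\max\{g,\sqrt{\log t}\},2\sqrt{\log t}\}$. If $g(t)\le\sqrt{\log t}$ for an unbounded set of $t$, then by monotonicity the integrals for $g$ and $g_1$ both diverge. Otherwise $g_1=\min\{g,2\sqrt{\log t}\}\le g$ for large $t$, and the two integrals converge or diverge together. Moreover, by Theorem \ref{thm:explicit}(a), almost everywhere $S_t<2\sigma_t\sqrt{\log t}$ for large $t$. For such $t$, the inequality $S_t>\sigma_tg_1(t)$ implies $S_t>\sigma_tg(t)$.

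We may therefore assume that $\sqrt{\log t}\le g(t)\le2\sqrt{\log t}$. Changing such a function by a negative power of $t$ does not affect the convergence of the integral.

If the integral converges, apply Theorem \ref{thm:Wat} to the increasing function $g(t)-t^{-c_0/2}$. By Theorem \ref{thm:transfer}(a), almost everywhere and for large $t$,
\[
S_t\le\sigma_t\big(g(t)-t^{-c_0/2}\big)+t^{-c_0}\le\sigma_tg(t).
\]

If it diverges, put $\tilde g(t):=\max_{1\le s\le t}\big(g(s)+s^{-c_0/2}\big)$. For large $t$ we have $g(s)+1\le g(t)$ whenever $s\le t^{1/8}$. Hence
\[
g(t)+t^{-c_0/2}\le\tilde g(t)\le g(t)+t^{-c_0/16}.
\]
By Theorem \ref{thm:Wat} for $\tilde g$ and Theorem \ref{thm:transfer}(b), almost everywhere $S_t>\sigma_t\tilde g(t)-t^{-c_0}\ge\sigma_tg(t)$ for an unbounded set of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noasip}]
Fix a large $q$, and consider the vectors $\mathbf S:=(S_{qj})_{J<j\le2J}$ and $\mathbf Z:=(Z_{qj})_{J<j\le2J}$. By Lemma \ref{lem:Y}, for large $J$ the covariance matrix of $\mathbf Z$ is diagonally dominant, with all eigenvalues at least $\sigma(M)^2/2$. So $\mathbf Z$ has density at most $C^J$.

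Let $\mc K\subset X$ be compact with $\nu(\mc K)>0$, and let $\delta>0$. The coordinates of $\mathbf S$ have H\"older constant at most $e^{CJ}$. Therefore $\mathbf S(\mc K)$ can be covered by $O_{\mc K,\delta}(e^{CJ})$ cubes of side $\delta$, where $C$ does not depend on $\delta$. The probability that $\mathbf Z$ lies within distance $\delta$ of $\mathbf S(\mc K)$, in the supremum norm, is thus $O_{\mc K,\delta}\big((C\delta)^J\big)$. For small $\delta$ this tends to $0$ as $J\to\infty$. But a coupling with $S_t-Z_t\to0$ would force the lower limit of this probability to be at least $\nu(\mc K)$.
\end{proof}

\end{document}
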